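\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Large gaps between sums of two squares just below a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $g(X)$ for the greatest distance between two neighbouring sums of two squares in $[1,X]$. We exhibit an explicit perfect square preceded by a long run of integers that are not sums of two squares. This proves in a few lines that
\[
g(X)\geq(1-o(1))\ln X\qquad(X\to+\infty),
\]
which contains the bound of A.\,B.~Kalmynin and S.\,V.~Konyagin with the constant $390/449$. A short additional argument raises the constant to $2$.
\end{abstract}

\section{Introduction}

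List the positive integers of the form $x^2+y^2$, $x,y\in\mathbb Z$, in increasing order as $s_1<s_2<\ldots$. Call this set $\mathcal S$, and for $X\geq2$ put
\[
g(X)=\max_{s_{n+1}\leq X}(s_{n+1}-s_n).
\]
R.\,P.~Bambah and S.~Chowla \cite{BaCh} showed that $g(X)\ll X^{1/4}$. In the other direction, P.~Erd\H{o}s \cite{Erd}, improving an observation of P.~Tur\'an, found gaps of order $\ln X/\sqrt{\ln\ln X}$. I.~Richards \cite{Rich} obtained $g(X)\geq(c-o(1))\ln X$ with $c=1/4$, and R.~Dietmann and C.~Elsholtz \cite{DiEl} refined his construction to reach $c=195/449$. Starting from their result, A.\,B.~Kalmynin and S.\,V.~Konyagin \cite{KaKo} proved that
\begin{equation}\label{old}
g(X)\geq\left(\frac{390}{449}-o(1)\right)\ln X.
\end{equation}
This constant also appears in the joint paper \cite{DEKKM} of these four authors with J.~Maynard, and we know of no larger one in the literature.

Our purpose is to give a simple proof of \eqref{old}. It yields somewhat more.

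\begin{theorem}\label{main}
As $X\to+\infty$,
\[
g(X)\geq(1-o(1))\ln X.
\]
\end{theorem}

Since $390/449<1$, this implies \eqref{old}. The proof consists of one factorization and the prime number theorem modulo $4$. It needs neither the analysis of residue classes modulo powers of $2$ from \cite{DiEl} nor the averaging from \cite{KaKo}. Afterwards we show that the averaging, if one does add it, doubles the constant (Theorem~\ref{double}).

\section{Main result}

The letter $p$ always denotes a prime. We use two classical facts. First, every prime $p\equiv3\pmod4$ has an even exponent in each element of $\mathcal S$ (see \cite[Theorem 366]{HW}). Second, by the prime number theorem for progressions (see \cite{Dav}),
\begin{equation}\label{pnt}
\sum_{\substack{p\leq Y\\ p\equiv3\ (\mathrm{mod}\ 4)}}\ln p=\left(\frac12+o(1)\right)Y\qquad(Y\to+\infty).
\end{equation}

\begin{proposition}\label{prop}
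Let $Y\geq4$ be an integer, and let $M$ be the least common multiple of all positive integers up to $Y$ that have no prime factor congruent to $1$ modulo $4$. Then none of the numbers
\[
M^2-1,\ M^2-2,\ \ldots,\ M^2-Y
\]
belongs to $\mathcal S$.
\end{proposition}

\begin{proof}
The largest power of $2$ not exceeding $Y$ divides $M$. Hence $4\mid M$ and $M>Y/2$, so that $M^2>Y$.

Given $1\leq j\leq Y$, write $j=dk$, where all prime factors of $k$ are congruent to $1$ modulo $4$ and no prime factor of $d$ is. Then $d\mid M$, $\gcd(k,M)=1$ and $k\equiv1\pmod4$. We have
\[
M^2-j=dm,\qquad\text{where}\quad m=M\cdot\frac Md-k\equiv-k\pmod M.
\]
Thus the positive integer $m$ is congruent to $3$ modulo $4$ and coprime to $M$. By the first property, some prime $p\equiv3\pmod4$ has an odd exponent in $m$. By the second, $p\nmid d$. So $p$ has an odd exponent in $dm$, and $M^2-j\notin\mathcal S$.
\end{proof}

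For example, $Y=6$ gives $M=12$ and the gap between $137=11^2+4^2$ and $144$.

The idea of passing an obstruction from small integers to large ones by a congruence is due to Richards \cite{Rich}. He takes $4a\equiv-1$ modulo a suitable product of prime powers, so that $a+j$ inherits a prime with an odd exponent from $4j-1$. For $Y$ consecutive values of $j$ this calls for the primes $p\equiv3\pmod4$ up to $4Y$. Dietmann and Elsholtz \cite{DiEl} also make $a$ divisible by a high power of $2$, which rules out the numbers $a+j$ with $j$ of the form $2^u(4v+3)$, and they then work out which primes can be dropped. Proposition~\ref{prop} uses the same two obstructions, but models the interval on the negative integers $-j$ instead of $4j-1$. These also fail to be sums of two squares, and they involve only the primes up to $Y$.

\begin{proof}[Proof of Theorem~\ref{main}]
The prime factors of $M$ are $2$ and the primes $p\equiv3\pmod4$ up to $Y$. Those with $p>\sqrt Y$ occur to the first power, and each of the others contributes at most $\ln Y$ to $\ln M$. So \eqref{pnt} gives
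\begin{equation}\label{size}
\ln M=\left(\frac12+o(1)\right)Y.
\end{equation}
Fix $0<\varepsilon<1$ and take $Y=\lfloor(1-\varepsilon)\ln X\rfloor$. By \eqref{size}, $M^2\leq X$ for all large $X$. The square $M^2>1$ lies in $\mathcal S$, and by Proposition~\ref{prop} the preceding element of $\mathcal S$ is at most $M^2-Y-1$. Therefore $g(X)\geq Y+1>(1-\varepsilon)\ln X$.
\end{proof}

The proof of Theorem~\ref{main}, and with it that of \eqref{old}, is now complete. Kalmynin and Konyagin \cite{KaKo} observed that the large primes in such a construction are needed only to the first power, provided that one averages over several intervals. Applied to our construction, their idea gives the following.

\begin{theorem}\label{double}
As $X\to+\infty$,
\[
g(X)\geq(2-o(1))\ln X.
\]
\end{theorem}

\begin{proof}
Let $Y$ be a large integer and let $M$ be as above. Put
\[
z=\frac{Y}{(\ln Y)^{1/3}},\qquad R=4\prod_{p\leq z}p.
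\]
Chebyshev's estimate $\pi(x)\ll x/\ln x$ gives $\ln R\ll z=o(Y)$. Call an integer $t\in[1,Y]$ \emph{bad} if $tRM-j\in\mathcal S$ for some integer $j\in[1,Y]$.

Suppose that $t$ is bad, and write the corresponding $j$ as $dk$, as before. Then
\[
tRM-j=dm,\qquad m=tR\cdot\frac Md-k\equiv3\pmod4,\qquad m>0.
\]
Some prime $p\equiv3\pmod4$ has an odd exponent in $m$. Since $dm\in\mathcal S$, this prime divides $d$, and so it divides $j$ but not $k$. The congruence
\[
tR\cdot\frac Md\equiv k\pmod p
\]
now shows that $p\nmid R$, whence $p>z$. It also shows that the pair $(p,j)$ determines $t$ modulo $p$.

There are at most $\pi(Y)Y/z$ pairs $(p,j)$ with $p>z$, $p\mid j$ and $1\leq j\leq Y$. Each accounts for at most $Y/p+1\leq2Y/z$ values of $t$. Hence the number of bad $t$ is at most
\[
\frac{2\pi(Y)Y^2}{z^2}\ll\frac{Y}{(\ln Y)^{1/3}},
\]
which is less than $Y$ when $Y$ is large. Choose a $t\in[1,Y]$ that is not bad and put $N=tRM$. None of the positive integers $N-1,\ldots,N-Y$ lies in $\mathcal S$, and $\ln N=(1/2+o(1))Y$ by \eqref{size}.

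Finally, fix $0<\varepsilon<1$ and take $Y=\lfloor(2-\varepsilon)\ln X\rfloor$, so that $2N\leq X$ for all large $X$. The set $\mathcal S$ contains $1$ and all powers of $2$, so there is an $n$ with $s_n<N\leq s_{n+1}<2N$. Therefore $g(X)\geq s_{n+1}-s_n\geq Y+1>(2-\varepsilon)\ln X$.
\end{proof}

\begin{remark}
Theorem~\ref{main} also holds, with the same constant $1$, for the set of positive integers represented by at least one binary quadratic form of a fixed fundamental discriminant $D<0$. Indeed, the Kronecker symbol $\chi=\left(\frac D\cdot\right)$ is a character modulo $|D|$ with $\chi(-1)=-1$. The set in question contains all positive squares, and no integer in which a prime with $\chi(p)=-1$ has an odd exponent (see \cite[Section 3]{DiEl}). Take $Y\geq\max(4,|D|)$, and replace the condition $p\equiv1\pmod4$ by $\chi(p)=1$ in the definitions of $M$, $d$ and $k$. Then $D\mid M$. For $1\leq j\leq Y$ with $j<M^2$, the number $m\equiv-k\pmod M$ is coprime to $d$ and satisfies $\chi(m)=-1$, so $M^2-j$ is not represented. The estimate \eqref{size} follows from the prime number theorem for progressions modulo $|D|$, and the proof ends as before. For $D>0$ the argument fails, because then $\chi(-1)=1$.
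\end{remark}

\end{document}
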